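\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Trivalent vertex-transitive graphs are universal for locally pro-2 groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the compactly generated closed subgroups of automorphism groups of connected, trivalent, vertex-transitive graphs: they are exactly the compactly generated, second countable groups with an open pro-$2$ subgroup.
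More generally, we prove that every compactly generated, second countable group with an open pro-$p$ subgroup embeds in a simple group that has a Cayley--Abels graph of degree $p+1$.
This degree is best possible.
\end{abstract}

\section*{Introduction}

Tutte \cite{Tutte1947, Tutte1959} showed that a vertex stabilizer in a finite, connected, arc-transitive, trivalent graph has order at most $48$.
\'Arnad\'ottir, Lederle and M\"oller \cite{ALM1} applied his methods to vertex-transitive actions on trivalent graphs with infinite stabilizers.
They proved that edge-transitivity forces the graph to be a tree, and they classified the graphs with two ends.
When there are two orbits on the edges (their Case {\bf C}), they built examples from trees and from highly-arc-transitive digraphs, and left the general classification open.
Their companion paper \cite{ALM2} asks what the minimal degree of a Cayley--Abels graph reveals about a totally disconnected, locally compact group.

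These results suggest that few groups can act on a trivalent vertex-transitive graph.
One restriction is easy to see: the stabilizer of an arc is a pro-$2$ group.
We show that for compactly generated groups there is no other.

\smallskip

{\bf Corollary 5.2.}
{\em A compactly generated, totally disconnected, locally compact group is isomorphic to a closed subgroup of the automorphism group of a connected, trivalent, vertex-transitive graph if and only if it is second countable and has an open pro-$2$ subgroup.}

\smallskip

Thus Case {\bf C} involves every reductive group over a local field of residue characteristic $2$, every complete Kac--Moody group over a finite field of characteristic $2$, and Neretin's group of the binary tree.
The corollary is a case of the following theorem, in which the vertex-transitive group is also simple.

\smallskip

{\bf Theorem 5.1.}
{\em Let $p$ be a prime and let $H$ be a compactly generated, second countable, locally compact group with an open pro-$p$ subgroup.
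Then $H$ is isomorphic to a closed subgroup of a non-discrete, abstractly simple, totally disconnected, locally compact group having a Cayley--Abels graph of degree $p+1$.
If $H$ is not discrete, then $p+1$ cannot be replaced by a smaller number.}

\smallskip

The lower bound is known, see \cite{CRW} and \cite[Theorem D]{ALM2}; the new part is that it is attained.
For discrete groups the models for such a theorem are the embeddings of a countable group in a $2$-generator group \cite{HNN, NN} and in a simple $2$-generator group \cite{Schupp}.
Caprace and Cornulier \cite{CC} showed that not every second countable, locally compact group embeds in a compactly generated one.
Garrido and Reid \cite{GR} obtain compactly generated simple groups from piecewise full groups, and Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{Comm} obtain them from commensurators of free groups.
Our task differs in that the degree is prescribed.

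The proof has two main steps.
In Section~3 we let $H$ commensurate a large free product, and write its elements in terms of the automorphisms of that free product and of \emph{one} subgroup of index $p$.
The use of automorphism groups of finite index subgroups is in the spirit of \cite{Comm}.
In Section~4 we encode these automorphisms in just two involutions.
That step uses the commutator device of Neumann and Neumann \cite{NN}, Higman's double commutator argument, and calculations with $3$-cycles like those used to generate Thompson-like groups \cite{BEH, SSW}.

\section{Notation and preliminary remarks}

\subsection{Groups}

Groups act on the right and maps are composed from left to right.
We write $x^g=g^{-1}xg$ and $[x,y]=x^{-1}y^{-1}xy$, and $V\backslash D$ is the set of right cosets of $V$ in $D$.
The {\em core} of a subgroup is the intersection of its conjugates.
We abbreviate ``totally disconnected, locally compact'' to t.d.l.c.
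An {\em embedding} of t.d.l.c.\ groups is a topological isomorphism onto a closed subgroup.
Permutation groups carry the topology of pointwise convergence.
The prime $p$ is fixed throughout.
We use four standard facts.

\begin{enumerate}
\item[(F1)] A continuous, injective homomorphism of t.d.l.c.\ groups is an embedding if some compact, open subgroup has compact preimage.
\item[(F2)] Let $G$ be a group with a profinite subgroup $W$. Suppose that conjugation by each element of some generating set maps an open subgroup of $W$ homeomorphically onto an open subgroup of $W$. Then $G$ has a unique group topology extending that of $W$ in which $W$ is open, see \cite[III.1.2]{Bourbaki}.
\item[(F3)] If $V\leq D$ is commensurable with all its conjugates, then the closure of the image of $D$ in $\Sym(V\backslash D)$ is a t.d.l.c.\ group, in which the closure of the image of $V$ is compact and open.
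\item[(F4)] A family of $3$-cycles whose supports form a connected hypergraph generates the alternating group on the union of the supports.
\end{enumerate}

\subsection{Graphs}

A {\em Cayley--Abels graph} for a t.d.l.c.\ group $G$ is a connected, locally finite graph on which $G$ acts vertex-transitively with compact, open stabilizers.

\begin{lemma}\label{lem:lower}
Let $\Gamma$ be a connected graph, regular of degree $d$.
The stabilizer of an arc in $\Aut(\Gamma)$ is a profinite group whose order involves only primes less than $d$.
\end{lemma}

\begin{proof}
List the vertices, starting with the given arc, so that each later vertex is adjacent to an earlier one.
The pointwise stabilizer of an initial segment of length at least $2$ moves the next vertex to at most $d-1$ places.
These pointwise stabilizers form a base of identity neighbourhoods.
\end{proof}

\begin{lemma}\label{lem:graph}
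Let $G$ be a non-discrete, simple t.d.l.c.\ group with compact, open subgroups $L\lhd W$ such that $|W:L|=p$.
Suppose $G=\langle W,a,b\rangle$, where $a$ is an involution normalizing $W$ and $b$ is an involution normalizing $L$.
Then $G$ has a Cayley--Abels graph $\Gamma$ of degree $p+1$, and $G$ embeds in $\Aut(\Gamma)$.
\end{lemma}

\begin{proof}
An infinite profinite group is not simple, so neither $L$ nor $W$ is normal in $G$.
Hence $a\notin W$ and $b$ does not normalize $W$.
Thus $W\cap W^b=L$, and $WbW$ consists of $p$ right cosets of $W$, none equal to $W$ or $Wa$.
Let $\Gamma$ have vertex set $W\backslash G$ and edges $\{Wg,Wag\}$ and $\{Wg,Wbg\}$ for $g\in G$.
It is connected of degree $p+1$.
The action is faithful because $G$ is simple, and (F1) applies.
\end{proof}

For $p=2$ this action belongs to Case {\bf C} of \cite{ALM1}. The red edges come from $a$ and the blue edges from $b$.

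\section{A first reduction}

\begin{lemma}\label{lem:reduction}
Let $H$ be as in Theorem~5.1.
Then $H$ embeds in a compactly generated, unimodular t.d.l.c.\ group that has an infinite, open pro-$p$ subgroup with trivial core.
\end{lemma}

\begin{proof}
Replacing $H$ by $H\times\ZZ_p$, we may assume that it has an infinite, open pro-$p$ subgroup $K$.
Choose open subgroups $K=K_0\rhd K_1\rhd\cdots$ with trivial intersection and $|K_n:K_{n+1}|=p$.
The cosets $K_nh$ are the vertices of a forest in which $K_{n+1}h$ is a child of $K_nh$.
Left multiplication by a fixed generator of $K_n/K_{n+1}$ orders the children of $K_nh$ cyclically.
The group $H$ acts faithfully on the forest and preserves these orders.
Put $Y=K\backslash H$, and let $\overline H$ and $\overline K$ be the images of $H$ and $K$ in $\Sym(Y)$.
By (F1), $H$ embeds in $R^Y\rtimes\overline H$, where $R$ is the group of automorphisms of the $p$-ary rooted tree that preserve the cyclic orders.

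Let $Q$ be the group of automorphisms of the $(p+1)$-regular tree that preserve an end and a cyclic order on the $p$ children of each vertex.
It is closed and vertex-transitive, hence compactly generated.
A vertex stabilizer $Q_0$ is a pro-$p$ group with trivial core, and it contains $R$.
Form the locally compact wreath product (see \cite{Cornulier})
$$H'=\{(q_y)\in Q^Y\mid q_y\in Q_0\mbox{ for almost all }y\}\rtimes\overline H,$$
in which $K'=Q_0^Y\rtimes\overline K$ is an open pro-$p$ subgroup.
Then $H$ embeds in $H'$, and $H'$ is generated by $Q_0^Y$, $\overline H$ and one copy of $Q$.
The core of $K'$ is trivial, since those of $\overline K$ in $\overline H$ and of $Q_0$ in $Q$ are.

The modular function of $H'$ takes values in $p^{\ZZ}$.
If it is non-trivial, let $H'$ act on $\FF_p((x))$ through multiplication by powers of $x$, in such a way that $\FF_p((x))\rtimes H'$ is unimodular.
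This group is compactly generated, and its open pro-$p$ subgroup $\FF_p[[x]]\times K'$ has trivial core.
\end{proof}

\section{Free products}

The aim of this section is to embed $H$ in a group of the following kind.

\begin{definition}\label{def:prepared}
A t.d.l.c.\ group $D$ is {\em prepared} if it has infinite, compact, open subgroups $V\lhd U$ and elements $a,n_1,\ldots,n_r$ such that:
\begin{enumerate}
\item $|U:V|=p$, the core of $V$ is trivial, and $D=\langle V,a,n_1,\ldots,n_r\rangle$;
\item every $n_i$ normalizes $V$, and $n_1\in U\setminus V$;
\item $a$ is an involution that normalizes $U$ but not $V$, and $a$ is conjugate in $D$ to one of the $n_i$.
\end{enumerate}
\end{definition}

Throughout the section $H$ is a compactly generated, unimodular t.d.l.c.\ group, and $K_0$ is an infinite, open pro-$p$ subgroup with trivial core.
The group $H$ is second countable, so the set $\cK$ of its open pro-$p$ subgroups is countable.

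\subsection{Marked groups}

A {\em marked group} is an abstract free product $A=F*\big(\ast_{i\in I}K_i\big)$, where $F$ is free of countably infinite rank, $I$ is countable, and each $K_i$ is a topological group isomorphic to a member of $\cK$.
The conjugates of the $K_i$ are the {\em peripheral} subgroups.
Isomorphisms of marked groups, and in particular the elements of $\Aut(A)$, are required to match up the peripheral subgroups homeomorphically.
Call $A$ {\em universal} if each member of $\cK$ is isomorphic to infinitely many $K_i$.
Any two universal groups are isomorphic.

Recall the Kurosh subgroup theorem \cite[I.5.5]{Serre}.
A subgroup $B$ of a free product $A=\ast_i A_i$ is the free product of a free group and of the groups $B\cap A_i^g$, where $g$ runs through suitable representatives of $A_i\backslash A/B$.
The free group is countable if the index and the number of factors are.
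A subgroup $B$ of a marked group is {\em open} if it has finite index and meets each peripheral subgroup in an open subgroup.
By the Kurosh theorem, $B$ is then a marked group with these intersections as its peripheral subgroups.

Let $E$ be $C_p$ or $C_p^2$, written additively.
A {\em character} of $A$ is an epimorphism $\theta:A\to E$ that is continuous on the peripheral subgroups.
Consider the countably many pairs $(K,\chi)$ with $K\in\cK$ and $\chi:K\to E$ a continuous homomorphism.
The {\em type} of $\theta$ records, for each such pair, the number of $i$ with $(K_i,\theta|_{K_i})\cong(K,\chi)$.
It counts conjugacy classes of peripheral subgroups, so it does not depend on the decomposition.
We call $\theta$ {\em generic} if every pair occurs infinitely often.

The kernel of a generic character is universal.
If $(\varphi,\psi):A\to C_p^2$ is generic, then $\varphi$, $\psi$, $\varphi+\psi$ and the restriction of $\psi$ to $\ker\varphi$ are generic.

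\begin{lemma}\label{lem:type}
If characters $\theta:A\to E$ and $\theta':A'\to E$ have the same type, then some isomorphism $A\to A'$ carries $\theta$ to $\theta'$.
\end{lemma}

\begin{proof}
The $K_i$ and finitely many basis elements of $F$ generate a subgroup $A_0$ that maps onto $E$.
Multiplying each remaining basis element by an element of $A_0$ gives another free decomposition of $A$.
So we may assume that every element of $E$ is the image of infinitely many basis elements, and likewise for $A'$.
Now match up the basis elements and the factors.
\end{proof}

\subsection{Commensurations}

Let $U$ be the free product of two copies of a universal group, and let $a\in\Aut(U)$ be the involution exchanging them.
Choose a generic character $(\varphi,\psi)$ on the first copy and extend it to $U$ so that $a$ exchanges $\varphi$ and $\psi$.
Put $V=\ker\varphi$ and $V'=\ker\varphi\cap\ker\psi$.
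By Lemma~\ref{lem:type} there is an isomorphism $\sigma:U\to V$ that maps $V$ onto $V'$.

Let $\cC$ be the group of isomorphisms between open subgroups of $U$, two being identified if they agree on an open subgroup.
Open subgroups have trivial centralizers.
Hence $U$, acting by conjugation, and the groups $\Aut(B)$ for open $B\leq U$ are subgroups of $\cC$.
Put
$$\cA_n=\Aut(U)^{\sigma^n}\quad(n\in\ZZ),\qquad \cC^*=\langle\Aut(U),\sigma\rangle.$$
Note that $\cA_1=\Aut(V)$ and $\cA_2=\Aut(V')$.

\begin{lemma}\label{lem:flatten}
We have $\langle\cA_0,\cA_1\rangle=\langle a,\cA_1\rangle$.
Moreover, $\langle\cA_n,\cA_{n+1}\rangle\leq\langle\cA_{n+1},\cA_{n+2}\rangle$ for all $n$.
\end{lemma}

\begin{proof}
Let $S\leq\cA_0\cap\cA_1$ be the stabilizer of $\varphi$ in $\Aut(U)$, and put $\Sigma=\langle S,a\rangle$.
By Lemma~\ref{lem:type}, $S$ is transitive on the characters $\chi$ for which $(\varphi,\chi)$ is generic, and $\psi$ is one of them.
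Hence, if $\chi_1$ is in the $\Sigma$-orbit of $\varphi$ and $(\chi_1,\chi_2)$ is generic, then $\chi_2$ is in that orbit.

Given a generic $\varphi':U\to C_p$, there is a $\chi$ such that both $(\varphi,\chi)$ and $(\varphi',\chi)$ are generic.
Indeed, this imposes countably many requirements, each asking for one more factor $K_i$ of a given type.
We meet them in turn, each time defining $\chi$ on an unused factor on which $\varphi$, respectively $\varphi'$, has the required form.
So $\Sigma$ is transitive on the generic characters $U\to C_p$.
As it contains $S$, it equals $\cA_0$.

This proves the first statement.
Since $a$ preserves $V'$, it also gives $\cA_0\leq\langle\cA_1,\cA_2\rangle$, and the second statement follows by conjugating with $\sigma^n$.
\end{proof}

Let $A$ be universal and let $B$ be an open, universal subgroup.
Choose isomorphisms $f:A\to U$ and $f':B\to U$.
We say that $B$ is {\em good} in $A$ if $f'^{-1}f$ represents an element of $\cC^*$.
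This depends only on the isomorphism class of the pair $(A,B)$.
The kernel of a generic character $A\to C_p$ is good, since we can arrange that $f'^{-1}f=\sigma$.
If $C\leq B\leq A$ and two of the three inclusions are good, then so is the third.

The subgroups that $H$ will provide are far from generic.
The next lemma deals with them by passing to a larger group.

\begin{lemma}\label{lem:good}
Let $P\in\cK$ and let $\chi:P\to C_p$ be a continuous epimorphism.
Let $\theta:A\to C_p$ be a character in whose type $(P,\chi)$ and all the pairs $(K,0)$ occur infinitely often, and no other pair occurs.
Then $\ker\theta$ is good in $A$.
\end{lemma}

\begin{proof}
Let $A^+$ be the free product of countably infinitely many copies of $P$ and two universal groups $A'$ and $A''$.
Choose generic characters $\gamma':A'\to C_p$ and $\gamma'':A''\to C_p$, and define $(\lambda,\mu):A^+\to C_p^2$ to be
$$(0,\chi)\mbox{ on each copy of }P,\qquad(\gamma',0)\mbox{ on }A',\qquad(\gamma'',\gamma'')\mbox{ on }A''.$$
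The factor $A'$ shows that $\lambda$ is generic on $A^+$ and also on $\ker\mu$.
The factor $A''$ shows that $\mu$ is generic on $A^+$.
So the inclusions
$$\ker\lambda<A^+,\qquad\ker\mu<A^+,\qquad\ker\lambda\cap\ker\mu<\ker\mu$$
are good.
Therefore $\ker\lambda\cap\ker\mu$ is good in $\ker\lambda$.

A peripheral subgroup of $\ker\lambda$ is either conjugate in $A^+$ to a copy of $P$, in which case $\mu$ restricts to $\chi$, or lies in a conjugate of $A'$ or $A''$, in which case $\mu$ vanishes on it.
The factors of $A'$ killed by $\gamma'$ supply every pair $(K,0)$ infinitely often.
Thus $\mu|_{\ker\lambda}$ has the same type as $\theta$, and Lemma~\ref{lem:type} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:prepared}
The group $H$ embeds in a prepared group.
\end{theorem}

\begin{proof}
Let $\Pi=U_0*H_1*H_2*\cdots$, where $U_0$ is universal and the $H_n$ are copies of $H$.
Identify $H$ with $H_1$.
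Let $\pi:\Pi\to H$ be trivial on $U_0$ and the identity on each $H_n$.
For $K\in\cK$ put $A(K)=\pi^{-1}(K)$.
By the Kurosh theorem, $A(K)$ is the free product of a countable free group, one copy of $K$ from each $H_n$, and countably many conjugates of $U_0$.
So it is a universal marked group.
Conjugation by $h\in H$ is an isomorphism $c_h:A(K)\to A(K^h)$ of marked groups.

If $P\in\cK$ and $P'$ is an open normal subgroup of index $p$, then $A(P')$ is the kernel of a character of $A(P)$ of the type considered in Lemma~\ref{lem:good}.
Every open subgroup of a pro-$p$ group is reached by finitely many such steps.
Hence $A(K_0\cap K_0^h)$ is good in both $A(K_0)$ and $A(K_0^h)$.

Identify $A(K_0)$ with $U$.
Then each $c_h$ represents an element of $\cC$.
Using the isomorphisms $1:A(K_0)\to U$ and $c_h^{-1}:A(K_0^h)\to U$ in the definition of goodness, we see that $c_h\in\cC^*$.
Only the identity of $\Pi$ centralizes an open subgroup of $U$.
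So $h\mapsto c_h$ identifies $H$ with a subgroup of $\cC^*$, and $H\cap U=K_0$.
For $g\in\cC$, the group $V^g$ is commensurable with $U$ and contains an open subgroup of $U$.
Since $K_0$ is peripheral, it follows that
\begin{equation}\label{eq:open}
H\cap V^g\mbox{ is compact and open in }H\mbox{ for all }g\in\cC.
\end{equation}

Sending an isomorphism $B\to B'$ to $|U:B'|/|U:B|$ defines a homomorphism from $\cC$ to the positive rationals.
It is trivial on $\Aut(U)$ and takes the value $p$ on $\sigma$, so its kernel in $\cC^*$ is generated by the $\cA_n$.
It is trivial on $H$, because $H$ is unimodular.
Now $H$ is generated by $K_0\leq\cA_0$ and finitely many further elements.
By Lemma~\ref{lem:flatten}, $H\leq\langle\cA_n,\cA_{n+1}\rangle$ for some $n\geq0$.
Conjugate our copy of $H$ by $\sigma^{-n}$.
Then $H\leq\langle a,\Aut(V)\rangle$, property (\ref{eq:open}) still holds, and $H\cap V\leq K_0$.

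As $H$ is generated by $H\cap V$ and finitely many elements, we can choose $n_1,\ldots,n_r\in\Aut(V)$ with $n_1\in U\setminus V$ and
$$H\leq D_0=\langle V,a,n_1,\ldots,n_r\rangle.$$
The involution $a$ fixes the generic character $\varphi+\psi$.
Hence it is conjugate in $\Aut(U)\leq\langle a,\Aut(V)\rangle$ to an element of $\Aut(V)$.
After enlarging the list of the $n_i$, it is conjugate in $D_0$ to one of them.

Let $D$ be the closure of the image of $D_0$ in $\Sym(V\backslash D_0)$, see (F3).
By (\ref{eq:open}) the map $H\to D$ is continuous and the stabilizer in $H$ of the coset $V$ is compact.
The map is injective because $K_0$ has trivial core, so it is an embedding by (F1).
The closures of the images of $V$ and $U$, together with the images of $a$ and the $n_i$, satisfy Definition~\ref{def:prepared}.
Here $a$ does not normalize the closure of $V$, since $V^a=\ker\psi\neq V$.
\end{proof}

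\section{Two involutions}

In this section $D$ is a prepared group, with the notation of Definition~\ref{def:prepared}, and $t=n_1$.
We embed $D$ in a group satisfying the hypotheses of Lemma~\ref{lem:graph}.

\subsection{Sequences and charts}

Fix a multiple $\ell$ of $2p+1$ with $\ell\geq r+4$.
Let $J$ be the disjoint union of ordered sets $J_0,J_1,J_2$ of sizes $2,\ell,\ell$.
Our alphabet is the countable $D$-set
$$Z=\big((V\backslash D)\times J\big)\sqcup(U\backslash D)\sqcup Z_\infty,$$
where $D$ acts trivially on $J$ and on the infinite set $Z_\infty$.
Let $\Omega=Z^{\mathbb N}$, with the product topology.
Permutations of $Z$, and in particular elements of $D$, act on $\Omega$ by changing the first letter.

Let $L$ be the infinitely iterated wreath product of the permutation group $(V,Z)$.
Its elements are the maps
$$z_1z_2z_3\cdots\mapsto(z_1v_\emptyset)(z_2v_{z_1})(z_3v_{z_1z_2})\cdots,$$
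with one arbitrary element $v_w\in V$ for each finite word $w$.
It is a profinite group and $L=L^Z\rtimes V$.
Put $W=LU=L^Z\rtimes U$.
Then $L\lhd W$ has index $p$, and $a$ induces a continuous automorphism of $W$.
Let $\cA$ be the group of those homeomorphisms of $\Omega$ that normalize $L$ and induce continuous automorphisms of it.
It contains $L$ and all the $n_i$.

A {\em chart} is a homeomorphism $\theta$ from $\Omega$ onto a clopen subset $\Omega\theta$.
We identify a non-empty word $w$, and in particular a letter, with the chart $\omega\mapsto w\omega$.
Charts are {\em disjoint} if their images are.
For a homeomorphism $f$ of $\Omega$, let $f[\theta]$ be the map that equals $\theta^{-1}f\theta$ on $\Omega\theta$ and the identity elsewhere.
A permutation $\theta\mapsto\theta'$ of finitely many pairwise disjoint charts is regarded as the homeomorphism $\omega\theta\mapsto\omega\theta'$, extended by the identity.
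For any homeomorphism $g$ we have
$$f[\theta]^g=f[\theta g],\qquad(\theta_1\ \theta_2\ \theta_3)^g=(\theta_1g\ \ \theta_2g\ \ \theta_3g).$$

Let $Z_V$ be the infinite set of letters fixed by $V$.
It contains the letters
$$x_{j,k}=(Vt^k,j)\quad(j\in J,\ k\in\ZZ/p),\qquad u=U\in U\backslash D,$$
and a chosen letter $e\in Z_\infty$.
Let $X$ be the finite, $t$-invariant set of these letters.
Choose a bijection $Z\to Z\setminus X$ that fixes every letter outside $Z_V$, and let $o$ be the chart that applies it to the first letter.
The images of the charts in $\Theta=X\cup\{o\}$ partition $\Omega$.
Since the letters in $Z_V$ index direct factors of $L$, we have
\begin{equation}\label{eq:product}
L=\prod_{\theta\in\Theta}L[\theta].
\end{equation}
So $\cA$ contains all permutations of $\Theta$, and all $f[\theta]$ with $f\in\cA$ and $\theta\in\Theta$.

Enumerate $Z_V$ as $\{z_m\mid m\in\ZZ\}$.
Let $\rho\in\cA$ be the permutation of $Z$ that sends $z_m$ to $z_{m+1}$ and fixes the other letters.
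For $f\in\cA$ put $f^+=\prod_{m\geq0}f[z_m]\in\cA$.
Then
\begin{equation}\label{eq:swindle}
[f^+,\rho]=f[z_0]^{-1},
\end{equation}
and $f^+\in L$ if $f\in L$.

Each $n_i$ permutes $Z_V$.
Choose an even, finitary permutation $\pi_i$ of $Z_V$ that agrees with $n_i$ on $X$.
Then $n_i\pi_i^{-1}\in\cA$ is supported on $\Omega o$, so
\begin{equation}\label{eq:ni}
n_i=g_i[o]\,\pi_i\quad\mbox{for some }g_i\in\cA.
\end{equation}

\subsection{The construction}

Put $f_q=g_q^+$ for $1\leq q\leq r$, put $f_{r+1}=\rho$, and put $f_q=1$ for $r+1<q\leq\ell-2$.
In particular $f_{\ell-2}=1$.
Consider the following triples $(j,j',f)$:
\begin{itemize}
\item for $1\leq q\leq\ell-2$, the $q$-th element of $J_1$, the $q$-th element of $J_2$, and $f_q$;
\item for $q=1,2$, the $q$-th element of $J_0$, the $(\ell-2+q)$-th element of $J_1$, and $1$.
\end{itemize}
Let $c$ be the involution that, for each of these triples and all $d\in D$ and $\omega\in\Omega$, exchanges the sequences $(Vd,j)\omega$ and $(Vd,j')(\omega f)$, and that fixes all other sequences.
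Then $c\in\cA$, it commutes with $D$, and it leaves $\Omega o$ invariant.
Define $c_0,\tau\in\cA$ by
$$oc=c_0o,\qquad ot=\tau o.$$
These two elements commute, $c_0^2=1$, and $\tau^p\in L$.

Put $s_0=u$, $s_1=o$ and $s_2=e$, and partition $\Theta$ into the sets
$$\Theta_i=\{s_i\}\cup\{x_{j,k}\mid j\in J_i,\ k\in\ZZ/p\},\qquad i=0,1,2.$$
If $J_i=\{j_1<\cdots<j_n\}$, let $b_0$ act on $\Theta_i$ as
$$(s_i\ \ x_{j_1,0})(x_{j_1,1}\ \ x_{j_2,0})\cdots(x_{j_{n-1},1}\ \ x_{j_n,0}),$$
and put $y_i=x_{j_n,1}$, a chart fixed by $b_0$.
Then $b_0$ is a product of $2+2\ell$ transpositions, so it is an even permutation of $\Theta$.
Finally, define
$$b=b_0\,c_0[y_1]\,c_0[y_2],\qquad G=\langle W,a,b\rangle.$$
The element $b$ is an involution in $\cA$.
By (F2), $G$ is a non-discrete t.d.l.c.\ group in which $W$ is compact and open.

\begin{lemma}\label{lem:cycle}
The group $G$ contains
\begin{enumerate}
\item a permutation $\gamma$ of $\Theta_0$ that is a cycle of length $2p+1$;
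\item an element $\tilde c$ that agrees with $c$ on the images of $u$ and of all the $x_{j,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $t=t_0\,\tau[o]$, where $t_0$ is the permutation $x_{j,k}\mapsto x_{j,k+1}$ of $\Theta$.
The transpositions in $b_0$ join the cycles of $t_0$ on $\Theta_i$ into a path, so $t_0b_0$ is a single cycle on each $\Theta_i$.
Let $\gamma$ be its restriction to $\Theta_0$.
On going once around the cycle $\Theta_1$, the element $tb$ applies each of $\tau$ and $c_0$ once.
On going around $\Theta_2$ it applies $c_0$ once.
So $(tb)^{\ell p+1}$ sends each $\theta\in\Theta_1$ to $\tau c_0\theta$ and each $\theta\in\Theta_2$ to $c_0\theta$.
Now $(\tau c_0)^{2p}\in L$ and $2p(\ell p+1)\equiv-1\pmod{2p+1}$.
By (\ref{eq:product}) we get $(tb)^{2p(\ell p+1)}\in\gamma^{-1}L$, so $\gamma\in G$.

2. Applying $t^{-1}$ and $b$ alternately takes the chart $y_1$ to the chart $o$.
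So $y_1h=o$ for some $h\in G$, and
$$ob^h=y_1bh=c_0y_1h=c_0o=oc.$$
That is, $b^h$ agrees with $c$ on $\Omega o$.
The letter $x_{j,k}a$ has stabilizer $V^a\neq V$, and $ua\neq u$ because $a\notin U$.
So these letters lie outside $X$, and their images lie in $\Omega o$.
Since $a$ commutes with $c$, the element $\tilde c=ab^ha$ is as required.
\end{proof}

\subsection{Generation and simplicity}

The cycles $\gamma$ and $\gamma^{\tilde c}$ move the charts in $\Theta_0$ and $\Theta_0c$ respectively, and these sets have only $u$ in common.
Their commutator is therefore a $3$-cycle, consisting of $u$ and one further chart from each set.
By (F4), its conjugates under powers of the two cycles generate $\Alt(\Theta_0\cup\Theta_0c)$.
Fix a $3$-cycle $\delta$ on $\Theta_0$, and let $N$ be its normal closure in $G$.
Then $N$ contains $\Alt(\Theta_0\cup\Theta_0c)$.

Call a chart {\em eligible} if it belongs to $\Theta_0$ or is disjoint from all members of $\Theta_0$.
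An eligible chart $\theta$ is {\em linked} if $N$ contains $\Alt(\Theta_0\cup\{\theta\})$.
From (F4) and the normality of $N$ we get three rules.
\begin{enumerate}
\item[(R1)] $N$ contains every even permutation of a finite set of pairwise disjoint linked charts.
\item[(R2)] If $N$ contains a $3$-cycle on eligible charts and one of them is linked, then all three are linked.
\item[(R3)] If $g\in G$ permutes the charts in $\Theta_0$ and $\theta$ is linked, then $\theta g$ is linked.
\end{enumerate}
Rule (R3) applies to $t$ and $b$.

\begin{lemma}\label{lem:twists}
All charts in $\Theta$ are linked.
If $f\in\{c_0,f_1,\ldots,f_{r+1}\}$ and $\theta,\theta'\in\Theta_1\cup\Theta_2$, then $f[\theta]^{-1}f[\theta']\in N$.
\end{lemma}

\begin{proof}
Let $f\in\cA$, and let $j$ be one of the first $\ell-2$ elements of $J_1$ or $J_2$.
We first show that if $fx_{j,k}$ is linked, then so is $fx_{j,k}c$.
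Take $x\in\Theta_0\setminus\{u\}$ and conjugate the $3$-cycle $(fx_{j,k}\ \ u\ \ x)\in N$ by $\tilde c$.
The result is $(fx_{j,k}c\ \ u\ \ xc)$, and (R2) applies.

Next we claim that if $f\theta$ is linked for one $\theta\in\Theta_1\cup\Theta_2$, then it is linked for all of them.
Indeed, $fx_{j,k}t=fx_{j,k+1}$, and $f\theta b=f\theta'$ whenever $b_0$ exchanges the distinct charts $\theta$ and $\theta'$.
These moves connect $\Theta_1$, and they connect $\Theta_2$.
Since $f_{\ell-2}=1$, the first paragraph lets us pass between the two sets without changing $f$.

The charts in $\Theta_0c\setminus\{u\}\subseteq\Theta_1$ are linked, so the claim with $f=1$ shows that all of $\Theta$ is linked.
The claim also applies to $f=c_0$, because $y_1b=c_0y_1$.
It applies to $f=f_q$, because $x_{j,0}c=f_qx_{j',0}$ for the corresponding triple $(j,j',f_q)$.

For any of these $f$ and distinct $\theta,\theta'\in\Theta_1\cup\Theta_2$, rule (R1) shows that $N$ contains $\varepsilon=(\theta\ \theta'\ u)$ and $\varepsilon^{f[\theta]}=(f\theta\ \ \theta'\ \ u)$.
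Hence it contains
$$\big(\varepsilon^{f[\theta]}\big)^{-1}\varepsilon=f[\theta]^{-1}f[\theta]^{\varepsilon}=f[\theta]^{-1}f[\theta'].\qedhere$$
\end{proof}

\begin{lemma}\label{lem:generation}
Every letter in $Z_V$ is linked.
Moreover, $D\leq N=G$.
\end{lemma}

\begin{proof}
Conjugating $(e\ u\ y_1)\in N$ by $a$ gives $(e\ \ ua\ \ y_1a)$.
By (R2), the letter $ua\in Z_V\setminus X$ is linked.
By Lemma~\ref{lem:twists}, $N$ contains
$$\tilde\rho=\rho[e]^{-1}\rho[o].$$
This element fixes $\Theta_0$ and permutes the charts $z_mo$ transitively, and these charts are exactly the letters in $Z_V\setminus X$.
By (R3) they are all linked, which proves the first statement.
So $N$ contains all even, finitary permutations of $Z_V$.

Let $f$ be an element of $L$ or one of the $g_i$.
In the first case put $h=f^+[o]\in L$, and in the second case put $h=f^+[y_1]^{-1}f^+[o]\in N$.
In both cases $h\in G$, so by (\ref{eq:swindle}) the group $N$ contains
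$$[h,\tilde\rho]=[f^+,\rho][o]=f[z_0o]^{-1}.$$
Elements of $N$ take the letter $z_0o$ to any letter in $X$, and take $e$ to $o$.
Hence $f[\theta]\in N$ for all $\theta\in\Theta$.

Now (\ref{eq:product}) gives $L\leq N$, and (\ref{eq:ni}) gives $n_i\in N$ for all $i$.
In particular $W=L\langle t\rangle\leq N$ and $D\leq G$.
Since $a$ is conjugate in $D$ to some $n_i$, we have $a\in N$, and so $D\leq N$.
Finally, $b_0\in N$ by (R1), and $c_0[y_1]c_0[y_2]=c_0[y_1]^{-1}c_0[y_2]\in N$ by Lemma~\ref{lem:twists}.
So $b\in N$, and $N=G$.
\end{proof}

\begin{theorem}\label{thm:simple}
The group $G$ is simple, it has a Cayley--Abels graph of degree $p+1$, and $D$ embeds in $G$.
\end{theorem}

\begin{proof}
We first show that for every non-empty word $w$ some element of $G$ takes the chart $w$ to the chart $o$.
Write $w=zw'$ with $z\in Z$.
Every $D$-orbit on $Z$ meets $Z_V$, so we may assume that $z\in Z_V$.
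By Lemma~\ref{lem:generation}, some element of $G$ takes $z$ to $e$, and another takes $e$ to $o$.
Their product takes $w$ to $o$ if $w'$ is empty.
Otherwise it takes $w$ to $w'o$, which is a word of the same length as $w'$, and we use induction.

Let $M$ be a normal subgroup of $G$ with an element $g\neq1$.
There is a non-empty word $w$ such that the charts $w$ and $wg$ are disjoint.
After conjugating $g$, we may assume that $o$ and $og$ are disjoint.
If $x,y\in G$ are supported on $\Omega o$, then $[x,y]=[[g,x],y]\in M$.
Applying this to even permutations of $Z_V\setminus X$ shows that $M$ contains a $3$-cycle on letters of $Z_V$.
Such a $3$-cycle is conjugate in $G$ to $\delta$, so $M\geq N=G$.

Thus $G$ is simple, and Lemma~\ref{lem:graph} provides the graph.
The inclusion $D\to G$ is continuous and $D\cap W=U$, so it is an embedding by (F1).
\end{proof}

\section{The embedding theorem}

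\begin{theorem}\label{thm:main}
Let $p$ be a prime and let $H$ be a compactly generated, second countable, locally compact group with an open pro-$p$ subgroup.
Then $H$ is isomorphic to a closed subgroup of a non-discrete, abstractly simple t.d.l.c.\ group having a Cayley--Abels graph of degree $p+1$.
If $H$ is not discrete, then $p+1$ cannot be replaced by a smaller number.
\end{theorem}

\begin{proof}
The embedding is the composite of those in Lemma~\ref{lem:reduction}, Theorem~\ref{thm:prepared} and Theorem~\ref{thm:simple}.
A non-discrete, simple group acts faithfully on each of its Cayley--Abels graphs.
If one of these has degree at most $p$, then by Lemma~\ref{lem:lower} an arc stabilizer meets the open pro-$p$ subgroup of $H$ trivially, and so $H$ is discrete.
\end{proof}

\begin{corollary}\label{cor:trivalent}
A compactly generated t.d.l.c.\ group is isomorphic to a closed subgroup of the automorphism group of a connected, trivalent, vertex-transitive graph if and only if it is second countable and has an open pro-$2$ subgroup.
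\end{corollary}

\begin{proof}
The automorphism group of such a graph is second countable, and by Lemma~\ref{lem:lower} it has an open pro-$2$ subgroup.
Both properties pass to closed subgroups.
The converse is Theorem~\ref{thm:main} for $p=2$, together with Lemma~\ref{lem:graph}.
\end{proof}

In degree $3$, an edge-transitive graph with infinite stabilizers is a tree \cite[Corollary 3.4]{ALM1}.
This rigidity disappears completely in degree $4$.

\begin{corollary}
Every compactly generated, second countable, locally compact group with an open pro-$2$ subgroup embeds in a simple group that acts arc-transitively on a Cayley--Abels graph of degree $4$.
\end{corollary}

\begin{proof}
Take $G$ as above with $p=2$, and put $P=W\langle a\rangle$.
The graph on $P\backslash G$ with edges $\{Pg,Pbg\}$ is connected and $G$ acts arc-transitively on it.
Its degree $|P:P\cap P^b|$ divides $|P:L|=4$.
The action is faithful and $P$ is infinite, so the degree is $4$.
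\end{proof}

In these constructions the given group need not be cocompact.
The following example shows directly that some groups of higher rank act cocompactly on trivalent graphs.

\begin{example}
Let $k$ be a non-archimedean local field with residue field $\FF_2$ and uniformizer $\varpi$, and let $n\geq2$.
A {\em chain} is a sequence $\Lambda=(\Lambda_i)_{i\in\ZZ}$ of lattices in $k^n$, taken up to a common scalar, such that $\Lambda_{i+1}$ has index $2$ in $\Lambda_i$ and $\Lambda_{i+n}=\varpi\Lambda_i$.
Let $\Gamma$ have vertices $(\Lambda,+)$ and $(\Lambda,-)$.
Join $(\Lambda,+)$ to $(\Lambda',-)$ by a red edge if $\Lambda'_i=\Lambda_{i+1}$ for all $i$, and by a blue edge if $\Lambda'_i=\Lambda_i$ exactly when $n\nmid i$.
Then $\Gamma$ is trivalent.

Paths in $\Gamma$ allow us to shift a chain and to change its terms of index divisible by $n$.
Since any two chambers of the Bruhat--Tits building are joined by a gallery, $\Gamma$ is connected.
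The group $\mathrm{PGL}_n(k)$ acts with compact, open stabilizers and has two orbits, given by the sign.
Replacing $\Lambda_i$ by the dual of $\Lambda_{-i}$ and changing the sign is an automorphism that exchanges these orbits.
So $\Gamma$ is vertex-transitive, has infinite stabilizers, and is quasi-isometric to a Euclidean building of dimension $n-1$.
\end{example}

\begin{remark}
Corollary~\ref{cor:trivalent} describes the groups that act on the graphs of Case {\bf C}; it does not list those graphs up to isomorphism.
Our proof also needs a single prime.
We do not know whether, for $d\geq4$, every compactly generated, second countable t.d.l.c.\ group embeds in the automorphism group of a connected, vertex-transitive graph of degree $d$, provided that all composition factors of some compact, open subgroup embed in $\Sym(d-1)$.
\end{remark}

\end{document}
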